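\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,float}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\D}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
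\newcommand{\dH}{d_{\mathcal H}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp partial regularity for nonunique solutions]{Sharp partial regularity in space for nonunique solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how few points in space can carry the singularities of a non-Leray-Hopf weak solution of the Navier-Stokes equations at the Ladyzhenskaya-Prodi-Serrin borderline. In every dimension $d\ge3$ and for any smooth periodic data, we construct infinitely many such solutions that belong to $L^p_tL^\infty$ for all $p<2$, with singular times of Hausdorff dimension $0$ and singular points in space of Hausdorff dimension $d-2$. The value $d-2$ is optimal: a distributional solution in $L^p_tL^\infty$ with bounded data is Leray-Hopf whenever its singular points have dimension less than $d-\frac{2}{p-1}$. This criterion assumes nothing about the energy or the pressure. The construction also adds space-time partial regularity to the density theorem of Cheskidov and Luo in $L^p_tL^\infty\cap L^1_tW^{1,q}$, for all $d\geq 2$, $p<2$ and $q<\infty$.
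\end{abstract}
\maketitle

\section{Introduction}

\subsection{Weak solutions and their singular sets}
We consider the incompressible Navier-Stokes equations
\begin{equation}\label{eq:NSE}
\begin{cases}
\p_tu-\Delta u+\D(u\otimes u)+\nabla\pi=0\\
\D u=0
\end{cases}
\end{equation}
on $[0,T]\times\TT^d$, where $\TT^d=\RR^d/\ZZ^d$ and $d\ge2$. Initial data are always divergence-free and have zero mean.

\begin{definition}\label{def:weak}
A vector field $u\in L^2([0,T]\times\TT^d)$ is a weak solution with data $u_0\in L^2(\TT^d)$ if $\D u(t)=0$ for a.e.\ $t$ and
\[
\int_{\TT^d}u_0\cdot\varphi(0)\,dx+\int_0^T\!\!\int_{\TT^d}u\cdot(\p_t\varphi+\Delta\varphi+u\cdot\nabla\varphi)\,dx\,dt=0
\]
for all smooth divergence-free $\varphi$ vanishing for $t\ge T$. It is Leray-Hopf if, moreover, $u\in C_wL^2\cap L^2_tH^1$ and
\begin{equation}\label{eq:EI}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,d\tau\le\frac12\|u_0\|_2^2\qquad\text{for all }t\in[0,T].
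\end{equation}
\end{definition}

\begin{definition}
A point of $[0,T]\times\TT^d$ is regular for $u$ if $u$ and each of its spatial derivatives are bounded on a relative neighborhood of that point. The other points form the compact singular set $\Sigma(u)$. Its projections to $[0,T]$ and to $\TT^d$ are the set of singular times $\cS(u)$ and the set of singular points in space $\cK(u)$.
\end{definition}

As usual in the local theory \cite{Serrin}, no time derivatives are required, since the pressure is nonlocal.

Nonuniqueness of weak solutions was first proved by Buckmaster and Vicol \cite{BV}. Cheskidov and Luo \cite{CL} showed that it persists in $L^p_tL^\infty$ for every $p<2$, whereas solutions in $L^2_tL^\infty$ are unique. Their solutions have a set of singular times of arbitrarily small dimension, but at each of these times the entire torus is singular. They asked whether such solutions can be made partially regular in space as well. We show that they can, and we find the smallest possible dimension of $\cK(u)$.

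\subsection{The codimension two threshold}
Write $L^{2-}_tL^\infty=\bigcap_{p<2}L^p(0,T;L^\infty(\TT^d))$, and let $\dH$ denote the Hausdorff dimension.

\begin{theorem}[Sharp partial regularity in $d\ge3$]\label{thm:sharp}
Let $d\ge3$ and let $u_0$ be smooth.
\begin{enumerate}
\item There are infinitely many non-Leray-Hopf weak solutions $u\in L^{2-}_tL^\infty$ with data $u_0$ such that
\[
\dH(\cS(u))=0\qquad\text{and}\qquad\dH(\cK(u))=d-2.
\]
\item Every weak solution $u\in L^{2-}_tL^\infty$ with data $u_0$ and $\dH(\cK(u))<d-2$ is Leray-Hopf. In particular, it coincides with the classical solution as long as the latter exists.
\end{enumerate}
\end{theorem}

The second part is the limit $p\to2$ of the following criterion.

\begin{theorem}[Small singular sets]\label{thm:removable}
Let $d\ge3$, $1<p<2$, and let $u\in L^p(0,T;L^\infty(\TT^d))$ be a weak solution with data $u_0\in L^\infty(\TT^d)$. If
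\[
\dH(\cK(u))<d-\frac{2}{p-1},
\]
then $u$ is a Leray-Hopf solution.
\end{theorem}

Here the set of singular times is arbitrary, and the finiteness of the energy and of the dissipation is part of the conclusion. For example, when $d=3$ and $p>\frac53$, a non-Leray-Hopf solution in $L^p_tL^\infty$ with smooth data has uncountably many singular points in space.

\subsection{The main theorem}
The first part of Theorem \ref{thm:sharp} comes from a density result that strengthens the main theorem of \cite{CL} for all values of its parameters. We write $d_{\mathcal P}$ for the parabolic Hausdorff dimension, defined with the cylinders $(t-r^2,t+r^2)\times B_r(x)$, and set
\[
D_q=\max\Big\{1,\ d-\frac{q}{q-1}\Big\}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\ge2$, $1\le p<2$, $2\le q<\infty$ and $\ep>0$. Let $v\in C^\infty([0,T]\times\TT^d)$ be divergence-free with zero spatial mean. There is a weak solution $u$ with data $v(0)$ and the following properties.
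\begin{enumerate}
\item $u\in L^{2-}_tL^\infty\cap L^1_tW^{1,q}$.
\item $\cS(u)\subset(0,T)$, and $u$ is smooth on $([0,T]\setminus\cS(u))\times\TT^d$.
\item The singular sets satisfy
\[
\dH(\cS(u))=0,\qquad\dH(\cK(u))\le D_q,\qquad d_{\mathcal P}(\Sigma(u))\le d-1.
\]
\item $\|u-v\|_{L^p_tL^\infty}+\|u-v\|_{L^1_tW^{1,q}}\le\ep$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on what is and is not optimal.
\begin{enumerate}
\item For $d\ge3$ we have $D_2=d-2$, which is optimal by Theorem \ref{thm:removable}, and $D_q<d-1$ for every $q$. The three upper bounds hold for the lower box dimensions too, by the same proof.
\item For the non-Leray-Hopf solutions above, Theorem \ref{thm:removable} gives $d_{\mathcal P}(\Sigma(u))\ge d-2$. We do not close the gap between $d-2$ and $d-1$. Nor do we determine the least dimension of $\cK(u)$ when $d=2$, when $L^1_tW^{1,q}$ is required with $q>2$, or when only one exponent $p<2$ is prescribed.
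\end{enumerate}
\end{remark}

\subsection{Main ideas of the proofs}
As in \cite{CL}, we alternate between concentrating the stress error and reducing it by convex integration. The new step is concentration in space. We split the stress into pieces $c_k\,k\otimes k$ and move each piece onto thin tubes around planes of codimension two parallel to $k$. We then solve the forced equations exactly. The new force is very large, but viscosity spreads its effect. For $\sigma^2$ tubes of radius $\rho$, the change in velocity is of order
\[
\sigma^{-2}\log(1/\rho),
\]
so $\rho$ may be any negative power of $\sigma$. This is the capacity scaling familiar from homogenization in perforated domains \cite{CM}. The convex integration step uses the temporal intermittency of \cite{CL}. We carry it out with differential operators only, so that the new stress stays in the tubes.

For Theorem \ref{thm:removable}, one cannot simply cut off the local energy balance near $\cK(u)$. Neither $\|u\|_\infty^2$ nor $\|u\|_\infty^3$ is assumed integrable in time, and the singular set may drive large potential flows through the regular region. We therefore test the equation only with divergence-free fields that vanish near $\cK(u)$. The resulting energy does not see potential flows. Its flux is controlled by a second energy of the same kind, with a cutoff closer to $\cK(u)$, and a sublinear iteration over infinitely many cutoffs closes the estimate.

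The difficulty is that a Hausdorff cover has arbitrarily many scales, and at each scale the test field must be rerouted around the singular set. We reroute it along random broken lines. This costs a factor in amplitude that is independent of the ratio between consecutive scales, so the total loss is an arbitrarily small power of the scale.

\subsection{Comparison with previous works}

\subsubsection*{Size of the singular set}
In three dimensions, the singular times of Leray's solutions have dimension at most $\frac12$ \cite{Leray}, and the singular set of a suitable weak solution has parabolic dimension at most $1$ \cite{CKN}. The first non-Leray-Hopf solutions with partial regularity in time are due to Buckmaster, Colombo and Vicol \cite{BCV}. Cheskidov, Dai and Palasek \cite{CDP}, following Coiculescu and Palasek \cite{CP}, obtained Type I solutions from smooth data with just one singular time. Thus our bound on $\cS(u)$ is not new on its own. The theorems of these papers do not bound the dimension of the singular set in space.

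\begin{table}[H]
\begin{tabular}{|l|l|l|l|}
\hline
Results & Class & Singular times & Singular points in space\\ \hline
\cite{BCV} & $C_tL^2$, $d=3$ & $\dH<1$ & no bound\\ \hline
\cite{CL} & $L^p_tL^\infty$, $p<2$ & $\dH\le\ep$ & all of $\TT^d$\\ \hline
\cite{CDP} & $L^{2,\infty}_tL^\infty$ & one time & no bound stated\\ \hline
Theorem \ref{thm:sharp} & $L^{2-}_tL^\infty$, $d\ge3$ & $\dH=0$ & $\dH=d-2$, optimal\\ \hline
\end{tabular}
\end{table}

The nonuniqueness of Leray-Hopf solutions in \cite{ABC,HWY,HQSZ} is a different phenomenon, which starts from a singular force or from singular data.

\subsubsection*{Energy balance across small sets}
The exponent $d-\frac2{p-1}$ appears in the work of Leslie and Shvydkoy \cite{LS2} on the concentration of energy at a first blowup time. See also \cite{LS1} for energy equality in the presence of small singular sets. These results concern solutions already known to have finite energy. Galdi \cite{Galdi} showed that distributional solutions in $L^4_{t,x}$ are Leray-Hopf, but that class does not contain $L^{2-}_tL^\infty$. The idea of avoiding the pressure by working modulo harmonic gradients is due to Wolf \cite{Wolf} and to Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM}.

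\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle$ are the $L^r$ norm and the $L^2$ pairing on $\TT^d$. Space-time norms carry the subscript $t$.
\item $\PP=\Id-\nabla\Delta^{-1}\D$ is the Leray projection. For $N=1,2,4,\dots$, $P_N$ is the Littlewood-Paley projection to frequencies between $N/2$ and $2N$.
\item $[F]_r$ is the closed $r$-neighborhood of $F\subset\TT^d$.
\item $X\lesssim Y$ means $X\le CY$. Each section specifies what $C$ may depend on.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:outline} states the iteration proposition and deduces Theorems \ref{thm:main} and \ref{thm:sharp}. The two steps of the iteration are proved in Sections \ref{sec:conc} and \ref{sec:ci}. Section \ref{sec:energy} proves Theorem \ref{thm:removable} using a family of cutoffs, which is built in Section \ref{sec:cutoffs}. Appendix \ref{sec:tools} records the standard tools.

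\section{Outline of the proof}\label{sec:outline}

The value of $T$ plays no role in the construction, and we take $T=1$ in it. Put $\mathbf Q=[0,1]\times\TT^d$. Open subsets of $\mathbf Q$ are understood in the relative topology. The exponent $q\in[2,\infty)$ is fixed.

\subsection{The Navier-Stokes-Reynolds system}
A \emph{smooth pair} $(u,R)$ consists of a smooth vector field and a smooth symmetric matrix field on $\mathbf Q$ such that, for some pressure $\pi$,
\begin{equation}\label{eq:NSR}
\p_tu-\Delta u+\D(u\otimes u)+\nabla\pi=\D R,\qquad\D u=0.
\end{equation}
We do not require $R$ to be traceless.

\subsection{The main iteration proposition}
The dimension bounds are encoded in the following notion.

\begin{definition}
Let $0<\delta<1$. A compact set $E\subset\mathbf Q$ is $\delta$-thin if there are $r_1,r_2,r_3\in(0,\delta]$ such that
\begin{enumerate}
\item its projection to $[0,1]$ is covered by at most $r_1^{-\delta}$ open intervals of radius $r_1$;
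\item its projection to $\TT^d$ is covered by at most $r_2^{-D_q-\delta}$ open balls of radius $r_2$;
\item $E$ is covered by at most $r_3^{-(d-1)-\delta}$ open parabolic cylinders of radius $r_3$.
\end{enumerate}
\end{definition}

Since the covers are open, a $\delta$-thin set has a $\delta$-thin compact neighborhood. To measure perturbations outside an open set $\cO$ we use
\[
|w|_{\cO,\delta}=\max_{0\le l\le1/\delta}\ \sup_{\mathbf Q\setminus\cO}|\nabla^lw|,
\]
which is zero if $\cO=\mathbf Q$.

\begin{proposition}[Main iteration]\label{prop:main}
Let $1\le p<2$, $0<\delta<1$, and let $(u,R)$ be a smooth pair with $\Supp R$ contained in an open set $\cO$. There exist a smooth pair $(u_1,R_1)$ with $u_1(0)=u(0)$ and an open set $\cO_1\supset\Supp R_1$ such that:
\begin{enumerate}
\item $\overline{\cO_1}$ is $\delta$-thin and is contained in $\cO\cap((0,1)\times\TT^d)$;
\item $\|R_1\|_{L^1_{t,x}}\le\delta$ and $\|u_1-u\|_{L^2_{t,x}}\le C_d\|R\|_{L^1_{t,x}}^{1/2}+\delta$, where $C_d$ depends only on $d$;
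\item $\|u_1-u\|_{L^p_tL^\infty}+\|u_1-u\|_{L^1_tW^{1,q}}+|u_1-u|_{\cO,\delta}\le\delta$.
\end{enumerate}
\end{proposition}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $\cO_0=\mathbf Q$ and the smooth pair
\[
u^{0}=v,\qquad R^{0}=v\otimes v+\nabla V+\nabla V^T,\qquad V=\Delta^{-1}\p_tv-v.
\]
Choose $p\le p_n\uparrow2$ and $\delta_n=2^{-n-1}\min\{\ep,1\}$. Proposition \ref{prop:main} with parameters $p_n,\delta_n$ turns $(u^n,R^n,\cO_n)$ into $(u^{n+1},R^{n+1},\cO_{n+1})$.

The sequence $u^n$ converges to some $u$ in $L^2_{t,x}$, in $L^1_tW^{1,q}$, and in $L^{\tilde p}_tL^\infty$ for every $\tilde p<2$. This gives (1) and (4). Since $u^n(0)=v(0)$ and $R^n\to0$ in $L^1_{t,x}$, we may pass to the limit in the weak form of \eqref{eq:NSR}. Hence $u$ is a weak solution with data $v(0)$.

The sets $\cO_n$ decrease, so every spatial derivative of the sequence converges uniformly outside each $\cO_n$. Thus $\Sigma(u)\subset\overline{\cO_{n+1}}$ for all $n$. These sets are $\delta_n$-thin, which proves (3) and $\cS(u)\subset(0,1)$. On a compact interval of regular times all spatial derivatives of $u$ are bounded on $\TT^d$. The equation $\p_tu=\Delta u-\PP\D(u\otimes u)$ then gives smoothness in time.
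\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (2) follows from Theorem \ref{thm:removable} with $p$ close to $2$ and from weak-strong uniqueness. For part (1), choose smooth divergence-free fields $v_i$ with zero mean and $v_i(0)=u_0$, such that
\[
\|v_1\|_{L^1_tL^2}\ge T\|u_0\|_2+2,\qquad\|v_{i+1}\|_{L^1_tL^2}\ge\|v_i\|_{L^1_tL^2}+3.
\]
Apply Theorem \ref{thm:main} to each $v_i$ with $p=1$, $q=2$ and $\ep=1$. The resulting solutions are distinct and violate \eqref{eq:EI}. They satisfy $\dH(\cK)\le d-2$, and equality holds by part (2).
\end{proof}

\section{Concentrating the stress error in space and time}\label{sec:conc}

This section proves the following proposition. Implicit constants may depend on $(u,R)$ and on fixed exponents, but not on the parameters $\nu,\kappa,\sigma,\rho$ introduced below.

\begin{proposition}\label{prop:conc}
Let $0<\delta<1$ and let $(u,R)$ be a smooth pair with $\Supp R$ contained in an open set $\cO$. There is a smooth pair $(\bar u,\bar R)$ with $\bar u(0)=u(0)$ such that $\Supp\bar R$ is a $\delta$-thin subset of $\cO\cap((0,1)\times\TT^d)$ and
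\[
\|\bar R\|_{L^1_{t,x}}\le C_d\|R\|_{L^1_{t,x}}+\delta,\qquad
\|\bar u-u\|_{L^2_tL^\infty}+\|\bar u-u\|_{L^1_tW^{1,q}}+|\bar u-u|_{\cO,\delta}\le\delta.
\]
\end{proposition}

\subsection{Stability under a change of force}
Denote the Stokes response to a force $F$ by
\[
\mathcal ZF(t)=\int_0^te^{(t-\tau)\Delta}\PP F(\tau)\,d\tau.
\]
The next lemma reduces everything to estimates of $\mathcal ZF$.

\begin{lemma}\label{lem:stab}
Let $(u,R)$ be a smooth pair, $2<s<\infty$, and $\mathcal U\subset\mathbf Q$ open. Let $F_n$ be smooth forces such that $z_n=\mathcal ZF_n$ tends to zero in $L^s_tL^\infty\cap L^1_tW^{1,q}$, and $\nabla^lz_n\to0$ uniformly on compact subsets of $\mathcal U$ for each $l\geq 0$. Then, for large $n$, the Navier-Stokes equations with force $\D R+F_n$ and data $u(0)$ have a smooth solution $u+y_n$ on $\mathbf Q$. Moreover, $y_n\to0$ in the same senses as $z_n$.
\end{lemma}

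\begin{proof}
We have to solve
\[
y_n=z_n-\mathcal Z\D A_n,\qquad A_n=u\otimes y_n+y_n\otimes u+y_n\otimes y_n.
\]
Use the norm $\|e^{-\omega t}y\|_{L^s_tL^\infty}$. By \eqref{eq:heat}, the part that is linear in $y_n$ has norm at most $\frac12$ once $\omega$ is large. The quadratic part is bounded by Young's inequality, because $t^{-1/2}\in L^{s/(s-1)}(0,1)$. The contraction principle gives a solution with $\|y_n\|_{L^s_tL^\infty}\lesssim\|z_n\|_{L^s_tL^\infty}$. It is smooth, since a local smooth solution continues as long as its $L^s_tL^\infty$ norm is finite. As $A_n\to0$ in $L^{s/2}_tL^\infty$, maximal regularity \eqref{eq:maxreg} gives $y_n\to0$ in $L^1_tW^{1,q}$.

For the local statement, let $\varphi\in C_c^\infty(\mathcal U)$ equal $1$ near a compact set $E$. By \eqref{eq:oseen},
\[
\sup_E\big|\nabla^l\mathcal Z\D((1-\varphi)A_n)\big|\lesssim\|A_n\|_{L^1_{t,x}}\to0.
\]
So only $\mathcal Z\D(\varphi A_n)$ matters. Suppose $y_n\to0$ in $L^a_tL^\infty$ locally in $\mathcal U$, for some $a\ge s$. Then $\varphi A_n\to0$ in $L^b_tL^\infty$ with $\frac1b=\frac1a+\frac1s$. By \eqref{eq:heat}, $y_n\to0$ locally in $L^{\tilde a}_tL^\infty$ whenever $\frac1{\tilde a}>\frac1a-(\frac12-\frac1s)$. After finitely many steps we reach $\tilde a=\infty$. From then on, the second bound in \eqref{eq:heat} upgrades local convergence in $L^\infty_tC^\beta$ to local convergence in $L^\infty_tC^{\beta+1/2}$, for $\beta=0,\frac12,1,\dots$.
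\end{proof}

\subsection{Temporal and spatial profiles}
Let $g_*\in C_c^\infty(0,1)$ satisfy $\|g_*\|_{L^2}=1$. For $\nu\in\NN$ and $\kappa\ge1$, let $g$ be the $\frac1\nu$-periodic function that equals $\kappa^{1/2}g_*(\kappa\nu t)$ on $[0,\frac1\nu]$. These are the temporal profiles of \cite{CL}. They satisfy
\begin{equation}\label{eq:g}
\|g\|_{L^a(0,1)}\lesssim\kappa^{\frac12-\frac1a},\qquad\|g'\|_{L^1(0,1)}\lesssim\nu\kappa^{\frac12},\qquad\Big|\int_0^t(g^2-1)\,d\tau\Big|\le\frac1\nu.
\end{equation}
For a fixed smooth field $f$, an integration by parts in time gives
\begin{equation}\label{eq:timepart}
\big\|\mathcal Z\big((g^2-1)f\big)\big\|_{L^\infty_tC^l}\le C_{f,l}\,\nu^{-1}\qquad\text{uniformly in }\kappa.
\end{equation}

Let $\Lambda=\{e_i\}_i\cup\{e_i\pm e_j\}_{i<j}$. The matrices $k\otimes k$, $k\in\Lambda$, span the symmetric matrices and add up to $(2d-1)\Id$. So we can write
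\begin{equation}\label{eq:decomp}
R=\sum_{k\in\Lambda}c_k\,k\otimes k,
\end{equation}
where each $c_k$ is a fixed linear function of $R$.

Put $m=\min\{2,d-1\}$. For each $k\in\Lambda$ fix linearly independent vectors $\xi_k^1,\dots,\xi_k^m\in\ZZ^d$ orthogonal to $k$. Let $\sigma\in\NN$ and $0<\rho<\frac1{2\sigma}$. Take a smooth $1$-periodic function $\psi$ with mean one, supported in $[0,\sigma\rho]+\ZZ$, with $0\le\psi\le2(\sigma\rho)^{-1}$. Define
\[
\mu_k(x)=\prod_{i=1}^m\psi(\sigma\,\xi_k^i\cdot x).
\]
This has the geometry of a Mikado flow \cite{DS}, but it will serve as a density for the stress. The function $\mu_k$ has mean one, is $\frac1\sigma$-periodic, and satisfies $k\cdot\nabla\mu_k=0$. In linear coordinates that include the $\xi^i_k\cdot x$, one sees that
\begin{gather}
r^{-d}\int_{B_r(x)}\mu_k\lesssim(\sigma\max\{r,\rho\})^{-m}\qquad\text{for }r\le4/\sigma,\label{eq:muavg}\\
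\Supp\mu_k\text{ is covered by }O(\sigma^mr^{m-d})\text{ balls of radius }r\qquad\text{for }\rho\le r\le1/\sigma.\label{eq:mucover}
\end{gather}

\begin{lemma}\label{lem:linear}
Let $f_k=(k\cdot\nabla c_k)k$ and $z=\mathcal Z\big(g^2(\mu_k-1)f_k\big)$, and let $q'=\frac q{q-1}$. For $2<s<\infty$,
\[
\|z\|_{L^s_tL^\infty}\lesssim\kappa^{\frac m2-\frac1s}\sigma^{-m}\log\frac1\rho,\qquad
\|z\|_{L^1_tW^{1,q}}\lesssim
\begin{cases}
(\sigma^2\rho^{2-q'})^{-1/q'}\log\frac1\rho&\text{if }m=2,\\
\sigma^{-1}&\text{if }m=1.
\end{cases}
\]
On any compact set $E$ disjoint from $\Supp R$ we have $|\nabla^lz|\le C_{E,l}\,\sigma^{-1}$.
\end{lemma}

\begin{proof}
The field $h=(\mu_k-1)f_k$ is a derivative in the direction $k$, so it has zero mean. The Fourier coefficients of $\mu_k-1$ are bounded by $1$ and supported in $\sigma\ZZ^d\setminus\{0\}$. As $f_k$ is smooth, $\|P_Nh\|_\infty\lesssim\sigma^{-10}$ for $N\le\sigma/4$. For $N>\sigma/4$,
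\[
\|P_Nh\|_a\lesssim\Big(\frac{\min\{N,1/\rho\}}\sigma\Big)^{m(1-\frac1a)},\qquad1\le a\le\infty.
\]
Indeed, this is clear for $a=1$, follows from \eqref{eq:muavg} with $r=1/N$ for $a=\infty$, and follows by interpolation in between. All these bounds are uniform in time.

By \eqref{eq:LP},
\[
\|P_Nz(t)\|_a\lesssim\|P_Nh\|_{L^\infty_tL^a}\int_0^te^{-cN^2(t-\tau)}g^2(\tau)\,d\tau.
\]
Apply Young's inequality with $e^{-cN^2t}$ in $L^{2/m}$. By \eqref{eq:g}, the last integral has $L^s_t$ norm $\lesssim N^{-m}\kappa^{m/2-1/s}$, and summation over $N$ gives the first estimate. The same integral has $L^1_t$ norm $\lesssim N^{-2}$, so
\[
\|z\|_{L^1_tW^{1,q}}\lesssim\sigma^{-10}+\sum_{N>\sigma/4}N^{-1}\Big(\frac{\min\{N,1/\rho\}}\sigma\Big)^{m/q'}.
\]
This gives the second estimate, since $\frac1{q'}<1\le\frac2{q'}$.

Finally, let $(t,x)\in E$ and let $O$ be the kernel in \eqref{eq:oseen}. The function $y\mapsto\nabla^lO(t-\tau,x-y)f_k(\tau,y)$ is bounded in $C^1$, uniformly in $(t,x)\in E$ and $\tau<t$. Its integral against $\mu_k-1$ is therefore $O(\sigma^{-1})$. Since $\|g^2\|_{L^1}=1$, the last claim follows.
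\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}
Define
\[
\bar R=\sum_{k\in\Lambda}g^2\mu_kc_k\,k\otimes k.
\]
Its support lies in $\Supp R\cap((0,1)\times\TT^d)$. Since $k\cdot\nabla\mu_k=0$,
\[
\D(\bar R-R)=\sum_k(g^2-1)f_k+\sum_kg^2(\mu_k-1)f_k.
\]
Fix $\eta>0$ small in terms of $\delta$ and $q$, so that in particular $2-q'+\eta<1$. Let $\sigma\to\infty$, with $\nu=\lceil\log\sigma\rceil$ and
\[
\begin{cases}
\rho=\sigma^{-2/(2-q'+\eta)},\quad\kappa=\sigma^{4-\eta}&\text{if }d\ge3,\\
\rho=\sigma^{-1/\eta},\quad\kappa=\rho^{-2}&\text{if }d=2.
\end{cases}
\]
In both cases $\kappa^{m/2-1/s}\sigma^{-m}$ is a negative power of $\sigma$ for $s=2$, hence also for some $s>2$. For $d\ge3$ we have $\sigma^2\rho^{2-q'}=\rho^{-\eta}$. By \eqref{eq:timepart} and Lemma \ref{lem:linear}, we can apply Lemma \ref{lem:stab} with $\mathcal U=\mathbf Q\setminus\Supp R$. This gives $\bar u$ and the required bound on $\bar u-u$ for large $\sigma$. Also $g^2\mu_k\rightharpoonup1$ as measures, so
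\[
\limsup_{\sigma\to\infty}\|\bar R\|_{L^1_{t,x}}\le\sum_k|k|^2\|c_k\|_{L^1_{t,x}}\le C_d\|R\|_{L^1_{t,x}}.
\]

It remains to check thinness. The support of $g$ lies in $\nu$ intervals of length at most $r_1=\kappa^{-1}$. By \eqref{eq:mucover}, the spatial projection of $\Supp\bar R$ is covered by $O(\rho^{-D_q-\eta})$ balls of radius $r_2=\rho$. Finally, $r_3=\kappa^{-1/2}$ lies in $[\rho,1/\sigma]$, so $\Supp\bar R$ is covered by $O(\nu\sigma^mr_3^{m-d})$ parabolic cylinders of radius $r_3$. This number is $O(\nu r_3^{2-d-4/(4-\eta)})$ for $d\ge3$ and $O(\nu r_3^{-1-\eta})$ for $d=2$. As $\nu$ grows only logarithmically, $\Supp\bar R$ is $\delta$-thin for small $\eta$ and large $\sigma$. \qed

\section{Localized convex integration}\label{sec:ci}

We now reduce the size of the stress without leaving a given neighborhood of its support.

\begin{proposition}\label{prop:ci}
Let $1\le p<2$, $0<\delta<1$, and let $(u,R)$ be a smooth pair with $\Supp R$ contained in an open set $\cO\subset(0,1)\times\TT^d$. There is a smooth pair $(u_1,R_1)$ with $u_1(0)=u(0)$ and $\Supp R_1\subset\cO$ that satisfies the estimates (2) and (3) of Proposition \ref{prop:main}.
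\end{proposition}

Proposition \ref{prop:main} follows. Apply Proposition \ref{prop:conc} with a sufficiently small $\delta'<\delta$. Choose an open set $\cO_1\supset\Supp\bar R$ whose closure is $\delta$-thin and lies in $\cO\cap((0,1)\times\TT^d)$. Then apply Proposition \ref{prop:ci} to $(\bar u,\bar R)$, $\cO_1$ and $\delta'$.

The proof of Proposition \ref{prop:ci} uses parameters $\delta_1,\nu,b,\lambda$, chosen in this order.

\subsection{Separating the directions in time}
Take $\varphi\in C_c^\infty(\cO;[0,1])$ equal to $1$ on $\Supp R$. With $c_k$ as in \eqref{eq:decomp}, set
\[
\varrho=C_d(\delta_1^2+|R|^2)^{1/2},\qquad a_k=\varphi\,(\varrho-c_k)^{1/2},
\]
where $C_d$ is so large that $\varrho\ge2|c_k|$. Then $a_k\in C_c^\infty(\cO)$ and
\[
\sum_ka_k^2\,k\otimes k=(2d-1)\varphi^2\varrho\Id-R.
\]
Thus $u$ also solves \eqref{eq:NSR} with the stress $-\sum_ka_k^2k\otimes k$.

Let $g_k$, $k\in\Lambda$, be temporal profiles as in \eqref{eq:g}, built from functions $g_*$ with disjoint supports. Put
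\[
\tilde R=-\sum_kg_k^2a_k^2\,k\otimes k.
\]
By \eqref{eq:timepart}, Lemma \ref{lem:stab} applies with $\mathcal U=\mathbf Q$ along every sequence $(\nu_n,\kappa_n)$ with $\nu_n\to\infty$. Hence we can fix $\nu$ so that, for \emph{every} $\kappa\ge1$, there is a smooth pair $(\tilde u,\tilde R)$ with $\tilde u(0)=u(0)$ and
\begin{equation}\label{eq:tilde}
\max_{l\le1/\delta}\|\nabla^l(\tilde u-u)\|_{L^\infty_{t,x}}\le\delta_1,\qquad
\sum_k|k|^2\|g_ka_k\|_{L^2_{t,x}}^2\le C_d(\|R\|_{L^1_{t,x}}+\delta_1).
\end{equation}
The second bound uses the last inequality in \eqref{eq:g}.

\subsection{The velocity perturbation}
Fix $\Theta_*\in C_c^\infty(0,1)$ with $\|\Theta_*'''\|_{L^2}=1$. For $b\ge1$ let $\Theta$ be the $1$-periodic function that equals $b^{-5/2}\Theta_*(by)$ on $[0,1]$. Then
\[
\|\Theta'''\|_{L^2}=1,\qquad\|\Theta''\|_{L^1}\lesssim b^{-\frac32},\qquad\|\Theta''''\|_{L^q}\lesssim b^{\frac32-\frac1q}.
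\]
Let $\Psi$ be a periodic solution of $\Psi''=(\Theta''')^2-1$. Write $\xi_k=\xi_k^1$ and introduce the vector of differential operators
\[
\mathcal D_k=|\xi_k|^{-2}\big(k\,(\xi_k\cdot\nabla)-\xi_k\,(k\cdot\nabla)\big),
\]
which satisfies $\D\mathcal D_k=0$. Localizing waves through potentials of this kind goes back to \cite{DLS}; see also \cite{IO}. For $\lambda\in\NN$ set
\[
V_k=\lambda^{-3}|\xi_k|^{-2}\mathcal D_k\big(a_k\Theta(\lambda\xi_k\cdot x)\big),\qquad
E_k=\lambda^{-2}(\mathcal D_k\otimes\mathcal D_k)\big(a_k^2\Psi(\lambda\xi_k\cdot x)\big).
\]
The vector field $V_k$ and the symmetric matrix field $E_k$ are divergence-free and supported in $\cO$. By the product rule, uniformly on $\mathbf Q$,
\begin{equation}\label{eq:leading}
\Delta V_k=a_k\Theta'''(\lambda\xi_k\cdot x)\,k+O_b(\lambda^{-1}),\qquad
E_k=a_k^2\big(\Theta'''(\lambda\xi_k\cdot x)^2-1\big)k\otimes k+O_b(\lambda^{-1}).
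\end{equation}
Define
\[
S=\sum_kg_k(\nabla V_k+\nabla V_k^T),\qquad w=\D S=\sum_kg_k\Delta V_k,\qquad u_1=\tilde u+w.
\]

\subsection{The new Reynolds stress}
The pair $(u_1,R_1)$ solves \eqref{eq:NSR} with
\[
R_1=\underbrace{\tilde R+w\otimes w-\sum_kg_k^2E_k}_{R_{\rm osc}}+\ \p_tS-(\nabla w+\nabla w^T)+\tilde u\otimes w+w\otimes\tilde u.
\]
Both $w$ and $R_1$ are supported in $\cO$. Choose $\kappa^{1/2}=\lambda b^{\frac32-\frac1{2q}}$. Below, $C$ is independent of $b$ and $\lambda$, and $o(1)$ refers to $\lambda\to\infty$ with $b$ fixed.

Since the $g_k$ have disjoint supports, \eqref{eq:g} and \eqref{eq:leading} give
\[
\|R_{\rm osc}\|_{L^1_{t,x}}=o(1),\qquad\|w\|_{L^p_tL^\infty}=O_b(\kappa^{\frac12-\frac1p})=o(1),\qquad
\|w\|_{L^2_{t,x}}^2=\sum_k|k|^2\|g_ka_k\|_{L^2_{t,x}}^2+o(1).
\]
The remaining terms satisfy
\begin{align*}
\|\p_tS\|_{L^1_{t,x}}&\le C\nu\kappa^{\frac12}\big(\lambda^{-1}b^{-\frac32}+O_b(\lambda^{-2})\big)=C\nu b^{-\frac1{2q}}+o(1),\\
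\|w\|_{L^1_tW^{1,q}}&\le C\kappa^{-\frac12}\big(\lambda b^{\frac32-\frac1q}+O_b(1)\big)=Cb^{-\frac1{2q}}+o(1).
\end{align*}
By \eqref{eq:tilde}, $\tilde u$ is bounded uniformly in $\kappa$, so $\|\tilde u\otimes w\|_{L^1_{t,x}}=o(1)$. We take $\delta_1$ small, then $\nu$ as above, then $b$ large, and finally $\lambda$ large. Together with \eqref{eq:tilde}, these estimates prove Proposition \ref{prop:ci}. \qed

\section{The energy inequality across small singular sets}\label{sec:energy}

We turn to Theorem \ref{thm:removable}. We may assume that $K=\cK(u)$ is nonempty, since otherwise $u$ is smooth. Put $\theta=p-1\in(0,1)$. Fix $\alpha$ and then $\gamma>0$ such that
\begin{equation}\label{eq:alpha}
\dH(K)<\alpha<d-\frac2\theta,\qquad(d-\alpha)\Big(\frac\theta2-3\gamma\Big)\ge1+\gamma.
\end{equation}
In particular $\alpha<d-2$. From now on, $r,s\in(2,\infty)$ are defined by
\begin{equation}\label{eq:rs}
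\frac1s=\frac\theta2-2\gamma,\qquad\frac1r=\frac{1-\theta}2+\gamma,\qquad\text{so that}\qquad\frac1r+\frac1s+\gamma=\frac12.
\end{equation}

\subsection{Nested divergence-free cutoffs}
Call a linear operator $\cT$ on vector fields \emph{admissible} if it is bounded on every $L^a$, $1\le a\le\infty$, both $\cT$ and $\cT^*$ are bounded on every $H^l$, $l\ge0$, and $\cT$ preserves divergence-free fields. We write $\cT^\dagger=\PP\cT^*$, so that $(\cT_1\cT_2)^\dagger=\cT_2^\dagger\cT_1^\dagger$. For a bounded divergence-free field $U$, let $\cL_U=\Delta+U\cdot\nabla$. For smooth divergence-free $v$ and $\Phi$, define the commutator
\[
\mathcal E(\cT;v,\Phi)=\langle v,\cL_U\cT\Phi\rangle-\langle\cT^\dagger v,\cL_U\Phi\rangle.
\]

\begin{proposition}\label{prop:cut}
There is a constant $C_*$ with the following property. For every $0<\ep<1$ there exist an open set $W\supset K$, compact sets $X_n\supset W$, admissible operators $\cT_n$, and numbers $L_n$, $n\ge0$, such that $L_0,L_1\le\ep$, $L_n\le C_*^n$, and:
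\begin{enumerate}
\item $\cT_n\Phi=\Phi$ whenever $\Phi$ vanishes on $X_n$. All fields $\cT_n\Phi$ vanish on a fixed neighborhood of $X_{n+1}$.
\item $\|\cT_n\Phi\|_a\le(1+L_n)\|\Phi\|_b$ whenever $1\le a<b\le\infty$ and $\frac1a=\frac1b+\gamma$.
\item For every bounded divergence-free $U$,
\[
\|U-\cT_n^\dagger U\|_2+\|\nabla(U-\cT_n^\dagger U)\|_{L^s(\TT^d\setminus X_n)}\le L_n\|U\|_\infty.
\]
\item For every such $U$ and all smooth divergence-free $v,\Phi$,
\[
|\mathcal E(\cT_n;v,\Phi)|\le L_n\|v\|_r\big(\|\Phi\|_{H^1}+\|U\|_\infty\|\Phi\|_2\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:removable}}
Implicit constants may depend on the exponents, $C_*$, $T$, $\|u_0\|_\infty$ and $\|u\|_{L^p_tL^\infty}$, but not on $\ep$ or $n$. Set
\[
v_n=\cT_n^\dagger u,\qquad Y_n=\|v_n\|_{L^\infty_tL^2}.
\]

\medskip\noindent
\textbf{Step 1: Qualitative bounds.}
By (1), $v_n$ depends only on the values of $u$ outside $W$, where $u$ and its spatial derivatives are bounded uniformly in time. Test Definition \ref{def:weak} with functions of time multiplied by $\cT_n\Phi$. It follows that $v_n$ is Lipschitz in time with values in every $H^l$, that $v_n(0)=\cT_n^\dagger u_0$, and that for a.e.\ $t$
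\begin{equation}\label{eq:vn}
\langle\p_tv_n,\Phi\rangle=\langle\Delta u-u\cdot\nabla u,\cT_n\Phi\rangle\qquad\text{for all smooth divergence-free }\Phi.
\end{equation}
The dual of (2) with $a=1$ gives
\begin{equation}\label{eq:dual}
\|\cT_n^\dagger f\|_{1/\gamma}\lesssim(1+L_n)\|f\|_\infty.
\end{equation}
Since $1/\gamma>2$, applying this to $f=u1_{\TT^d\setminus W}$ yields
\begin{equation}\label{eq:qual}
Y_n\le C(u,\ep)\,C_*^n.
\end{equation}

\medskip\noindent
\textbf{Step 2: The energy balance.}
Fix a time at which $u$ is bounded and divergence-free and \eqref{eq:vn} holds. Let $h=u-v_{n+1}$ and $\Omega=\TT^d\setminus X_{n+1}$. By (1), $h$ is orthogonal to all divergence-free fields supported in $\Omega$. So $\nabla h$ is symmetric in $\Omega$. As $\D h=0$, we have in $\Omega$
\[
\Delta u=\Delta v_{n+1},\qquad u\cdot\nabla u=u\cdot\nabla v_{n+1}+v_{n+1}\cdot\nabla h+\tfrac12\nabla|h|^2.
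\]
The field $\cT_n\Phi$ is divergence-free with compact support in $\Omega$. Therefore \eqref{eq:vn} becomes
\[
\langle\p_tv_n,\Phi\rangle=\langle v_{n+1},\cL_u\cT_n\Phi\rangle-\langle v_{n+1}\cdot\nabla h,\cT_n\Phi\rangle.
\]
By (1) again, $\cT_{n+1}\cT_n=\cT_n$, and so $\cT_n^\dagger v_{n+1}=v_n$. Take $\Phi=v_n$ and use $\langle v_n,\cL_uv_n\rangle=-\|\nabla v_n\|_2^2$. With $U=u(t)$, we obtain
\[
\frac12\frac d{dt}\|v_n\|_2^2+\|\nabla v_n\|_2^2=\mathcal E(\cT_n;v_{n+1},v_n)-\langle v_{n+1}\cdot\nabla h,\cT_nv_n\rangle.
\]
The first term on the right is bounded by (4). By \eqref{eq:rs}, (3), and (2) with $b=2$, the second is at most
\[
L_{n+1}(1+L_n)\|v_{n+1}\|_r\|u\|_\infty\|v_n\|_2
\]
in absolute value. Since $\frac1r\ge\frac{1-\theta}2+\theta\gamma$, interpolation and \eqref{eq:dual} give
\[
\|v_{n+1}\|_r\lesssim(1+L_{n+1})Y_{n+1}^{1-\theta}\|u\|_\infty^\theta.
\]
Writing $\Gamma_n=(L_n+L_{n+1})(1+L_n)(1+L_{n+1})Y_{n+1}^{1-\theta}$, we conclude that
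\begin{equation}\label{eq:balance}
\frac12\frac d{dt}\|v_n\|_2^2+\|\nabla v_n\|_2^2\lesssim\Gamma_n\|u\|_\infty^\theta\Big(\|\nabla v_n\|_2+(1+\|u\|_\infty)\|v_n\|_2\Big).
\end{equation}

\medskip\noindent
\textbf{Step 3: Iteration.}
Both $\|u\|_\infty^{2\theta}$ and $\|u\|_\infty^{1+\theta}$ are integrable, because $2\theta<1+\theta=p$. So \eqref{eq:balance} and Young's inequality imply
\begin{equation}\label{eq:Yn}
Y_n+\|\nabla v_n\|_{L^2_{t,x}}\lesssim\|v_n(0)\|_2+\Gamma_n\lesssim1+L_n+\Gamma_n.
\end{equation}
Thus $y_n=\log(2+Y_n)$ satisfies $y_n\le C(n+1)+(1-\theta)y_{n+1}$ with $C$ independent of $\ep$. By \eqref{eq:qual}, $(1-\theta)^ny_n\to0$. Iterating gives $Y_1\lesssim1$, and hence $\Gamma_0\lesssim\ep$.

\medskip\noindent
\textbf{Step 4: Conclusion.}
By \eqref{eq:Yn}, $v_0$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$ uniformly in $\ep$. Integrating \eqref{eq:balance} with $n=0$ gives
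\[
\frac12\|v_0(t)\|_2^2+\int_0^t\|\nabla v_0\|_2^2\,d\tau\le\frac12\|v_0(0)\|_2^2+C\ep.
\]
Let $\ep\to0$. By (3), $v_0(0)\to u_0$ in $L^2$, and $v_0(t)\to u(t)$ in $L^2$ for a.e.\ $t$. By weak lower semicontinuity, $u\in L^\infty_tL^2\cap L^2_tH^1$ and \eqref{eq:EI} holds for a.e.\ $t$. A weak solution in $L^\infty_tL^2$ has a weakly continuous representative, and for this representative \eqref{eq:EI} holds at every time. \qed

\section{Proof of Proposition \ref{prop:cut}}\label{sec:cutoffs}

Each $\cT_n$ will be a product of simpler operators, one for each scale of a cover of $K$.

\subsection{Elementary cutoffs}

\begin{definition}
Let $A\subset\TT^d$ be compact and $L\ge1$. An $(A,L)$-cutoff is an admissible operator $\cC=\chi+\cG$ with the following properties. The function $\chi:\TT^d\to[0,1]$ is smooth, equals $1$ outside $A$, and satisfies $|\nabla\chi|\le L$, $|\nabla^2\chi|\le L^2$. The operator $\cG$ satisfies $\cG=1_A\cG1_A$ and, for $a\in\{2,s\}$,
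\[
\|\nabla\cG\Phi\|_a+\|\nabla\cG^*\Phi\|_a\le L\|\Phi\|_{L^a(A)},\qquad
\|\nabla^2\cG\Phi\|_2\le L\|\nabla\Phi\|_2+L^2\|\Phi\|_{L^2(A)}.
\]
\end{definition}

\begin{lemma}\label{lem:elem}
Let $\cC$ be an $(A,L)$-cutoff. For divergence-free $v\in L^a$, $a\in\{2,s\}$,
\begin{equation}\label{eq:elem1}
\|\nabla(\cC^\dagger v-\chi v)\|_a\lesssim L\|v\|_{L^a(A)}.
\end{equation}
For smooth divergence-free $v$ and $\Phi$,
\begin{equation}\label{eq:elem2}
|\mathcal E(\cC;v,\Phi)|\lesssim L\|v\|_{L^2(A)}\big(\|\nabla\Phi\|_2+L\|\Phi\|_{L^2(A)}+\|U\|_\infty\|\Phi\|_2\big).
\end{equation}
The constants depend only on $d$ and $s$.
\end{lemma}

\begin{proof}
The difference $e=\cC^\dagger v-\chi v$ equals $\PP\cG^*v-\nabla\Delta^{-1}(\nabla\chi\cdot v)$. So \eqref{eq:elem1} follows from the boundedness of the Riesz transforms. The terms $\langle\chi v,\cL_U\Phi\rangle$ cancel in the commutator, and an integration by parts leaves
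\[
\mathcal E(\cC;v,\Phi)=\big\langle v,\ 2\nabla\chi\cdot\nabla\Phi+(\cL_U\chi)\Phi+\cL_U\cG\Phi\big\rangle+\langle\nabla e,\nabla\Phi\rangle+\langle U\cdot\nabla e,\Phi\rangle.
\]
The field paired with $v$ is supported in $A$, and \eqref{eq:elem2} follows.
\end{proof}

Both constructions below use a grid of closed cubes $P$ of side $\ell$. We write $3P$ for the concentric cube of side $3\ell$, and call $P$ and $Q$ neighbors if $3P\cap3Q\ne\emptyset$. We fix a smooth partition of unity $\zeta_P\geq 0$, with $\zeta_P$ supported in the interior of $3P$ and $|\nabla^l\zeta_P|\lesssim\ell^{-l}$. Let $\vartheta_P\in C_c^\infty(3P)$ be rescaled translates of one bump function, each with integral one. Let $\mathcal B_P$ be the Bogovskii operator of Appendix \ref{sec:tools}, so that
\[
\D\mathcal B_Pf=f-\vartheta_P\int f\qquad\text{for }f\in C_c^\infty(3P).
\]

The first construction works for any set, at a polynomial cost.

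\begin{lemma}[Coarse cutoff]\label{lem:coarse}
Let $F\subset\TT^d$ be compact and $0<\delta<1$. There is a $(\TT^d,L)$-cutoff with $L\le C\delta^{-C}$, where $C=C(d,s)$, whose norm on every $L^a$ is at most $L$, and such that:
\begin{enumerate}
\item $\cC\Phi=0$ on $[F]_{2\delta}$ for every $\Phi$;
\item $\chi=1$ outside $[F]_{3\delta}$, and $\cC\Phi=\Phi$ if $\Phi$ vanishes on $[F]_{3\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi=0$ on $[F]_{5\delta/2}$ and $\chi=1$ outside $[F]_{3\delta}$, with $|\nabla^l\chi|\lesssim\delta^{-l}$. Let $\ell$ be comparable to a small dimensional multiple of $\delta$. Consider the graph formed by the cubes $P$ with $3P\cap\Supp\chi\neq\emptyset$, in which neighbors are joined by an edge. Choose a root in each component, and let $P_0$ be the root of the component of $P$.

If $P'=P+y$, the field $y\int_0^1\vartheta_P(\cdot-ty)\,dt$ has divergence $\vartheta_P-\vartheta_{P'}$. Adding such fields along a simple path in the graph, we get $Z_P$ with $\D Z_P=\vartheta_P-\vartheta_{P_0}$. Put
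\[
\cG\Phi=\sum_P\Big(\mathcal B_P(\zeta_Pf)+Z_P\int\zeta_Pf\Big),\qquad f=-\nabla\chi\cdot\Phi.
\]
Let $\zeta$ be the sum of the $\zeta_P$ over one component. It is locally constant near $\Supp\chi$. For divergence-free $\Phi$ we thus have $\int\zeta f=-\int\D(\zeta\chi\Phi)=0$. Hence $\D\cG\Phi=f$, that is, $\D\cC\Phi=0$. All terms are supported within $O(\ell)$ of $\Supp\chi$, which gives (1), and (2) is immediate. The bounds follow from \eqref{eq:bog}, because there are at most $\ell^{-d}$ cubes.
\end{proof}

The second construction needs a sparse set. Fix an integer $M$. A \emph{cube of generation $j$} is a closed cube of the standard grid of side $M^{-j}$ on $\TT^d$. The essential point below is that $C_0$ does not depend on $M$.

\begin{lemma}[Fine cutoff]\label{lem:fine}
There are integers $C_0,C_1,C_2,M_0\ge3$, depending only on $d$, such that the following holds for $M\ge M_0$ and $j\ge3$. Put $h=M^{-j}$ and $\ell=Mh$. Let $F$ be a union of cubes of generation $j$, at most $M^{d-2}$ of which lie in any cube of generation $j-1$. Then there is an $(A,L)$-cutoff with $A=[F]_{C_2\ell}$ and $L\le C(d,s,M)M^j$ such that:
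\begin{enumerate}
\item $\cC\Phi=0$ on $[F]_{3C_1h}$ for every $\Phi$;
\item $|\Phi|+|\cG\Phi|\le\mathfrak m*|\Phi|$, where $\mathfrak m$ is a positive measure of mass at most $C_0$ supported in $B_{C_1\ell}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the grid of side $\ell$ and take $C_1=20d$. Let $\eta_h$ be a standard mollifier supported in $B_h(0)$, and take $\vartheta_P=\eta_h*(\ell^{-d}1_P)$. In this proof implicit constants depend only on $d$.

\medskip\noindent
\textbf{Step 1: Random segments.}
Call a segment \emph{blocked} if it meets $[F]_{4C_1h}$. Let $P,Q$ be neighbors, possibly equal, and let $y\in P$, $z\in Q$ be independent and uniformly distributed. For each $t\in[0,1]$ the point $x_t=(1-t)y+tz$ has density at most $2^d\ell^{-d}$. The part of $[F]_{5C_1h}$ within $O(\ell)$ of $P$ has volume $\lesssim M^{d-2}h^d=M^{-2}\ell^d$. If $[y,z]$ is blocked, then $x_t\in[F]_{5C_1h}$ for a set of $t$ of measure $\gtrsim M^{-1}$. By Fubini's theorem, $[y,z]$ is blocked with probability $\lesssim M^{-1}$.

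Call $y\in P$ \emph{good} if, for every neighbor $Q$ of $P$, the segment $[y,z]$ is blocked for at most a quarter of the points $z\in Q$. By Markov's inequality, at least half of $P$ is good when $M\ge M_0$. Let $\mu_P^0$ be the uniform probability measure on the good points of $P$, and let $\mu_P=\eta_h*\mu_P^0$.

\medskip\noindent
\textbf{Step 2: Flows between neighbors.}
For neighbors $P,Q$, choose $y$ and $y'$ independently with laws $\mu_P^0$ and $\mu_Q^0$. Then choose $z$ uniformly among the points of $Q$ for which neither $[y,z]$ nor $[z,y']$ is blocked. These points fill at least half of $Q$. So the law of $(y,z,y')$ is at most $8$ times the uniform law on $P\times Q\times Q$.

Define a vector measure by integrating along this random broken line:
\[
\langle Z_{PQ}^0,\Phi\rangle=\mathbb E\int_{y\to z\to y'}\Phi\cdot dx.
\]
Then $\D Z^0_{PQ}=\mu_P^0-\mu_Q^0$. The density bound from Step 1 shows that $Z^0_{PQ}$ is a function of size $\lesssim\ell^{1-d}$. Therefore $Z_{PQ}=\eta_h*Z_{PQ}^0$ satisfies
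\[
\D Z_{PQ}=\mu_P-\mu_Q,\qquad|\nabla^lZ_{PQ}|\le C_{d,l}\,h^{-l}\ell^{1-d},\qquad Z_{PQ}=0\ \text{ on }[F]_{3C_1h}.
\]

\medskip\noindent
\textbf{Step 3: The operator.}
Let $\mathcal Q$ be the set of cubes $Q$ such that $3Q$ meets $[F]_{C_1\ell}$. Put $\chi=1-\sum_{Q\in\mathcal Q}\zeta_Q$, which vanishes on $[F]_{C_1\ell}$. If $3P$ meets $\Supp\chi$ and $M_0$ is large, then $3P$ is disjoint from $[F]_{3C_1h}$ and no segment from $P$ to a neighbor is blocked. In particular $\mu_P=\vartheta_P$ for these cubes. Define
\[
\cG\Phi=\sum_P\mathcal B_P(\zeta_Pf)+\sum_{Q\in\mathcal Q}\sum_Pc_{PQ}Z_{PQ},\qquad f=-\nabla\chi\cdot\Phi,\qquad c_{PQ}=\int\zeta_P\nabla\zeta_Q\cdot\Phi.
\]
Note that $c_{PQ}=0$ unless $P,Q$ are neighbors. The sum $\sum_{Q\in\mathcal Q}c_{PQ}=\int\zeta_Pf$ vanishes unless $\mu_P=\vartheta_P$. If $\Phi$ is divergence-free, then also $\sum_Pc_{PQ}=0$. Hence
\[
\D\cG\Phi=f+\sum_{Q\in\mathcal Q}\sum_Pc_{PQ}(\mu_P-\vartheta_P-\mu_Q)=f,
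\]
and $\D\cC\Phi=0$. Property (1) holds for each term, and $\cG=1_A\cG1_A$ if $C_2$ is large.

The kernel of the first sum is $\lesssim\ell^{-1}|x-y|^{1-d}$, because $\|\vartheta_P\|_\infty\le\ell^{-d}$. The kernel of the second is $\lesssim\ell^{-d}$. Both vanish for $|x-y|\ge C_1\ell$, which proves (2). The derivative bounds follow from \eqref{eq:bog}, the bounds on $Z_{PQ}$, and the bounded overlap of the cubes. Only these bounds depend on $M$.
\end{proof}

\subsection{Choice of the covers}
Fix $M\ge\max\{M_0,2C_1\}$ with $M^\gamma\ge2C_0$. For a cube $Q$ of generation $j$, let $\widehat Q$ be the concentric block of $B=(2C_2M+1)^d$ cubes of generation $j$. It contains $[Q]_{C_2M^{1-j}}$. Fix $\alpha_0\in(\dH(K),\alpha)$ and an integer $N\ge3$ with $B^{1/N}\le M^{\alpha-\alpha_0}$. From now on, implicit constants may depend on all these numbers. Give a cube of generation $j$ the weights
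\[
\omega_n(Q)=M^{-j\alpha}B^{\min\{n,\,1+j/N\}}\le BM^{-j\alpha_0},\qquad n\ge0.
\]

Let $0<\beta<M^{-N\alpha}$ be a small number, to be chosen in terms of $\ep$. Since $K$ is compact and $\dH(K)<\alpha_0$, some open set $W\supset K$ has a finite cover $\cF$ by cubes with $\sum_{Q\in\cF}\omega_n(Q)\le\beta$ for all $n$. Let $J$ be the largest generation in $\cF$.

Put $\cF_n=\cF$ if $Nn>J$. For smaller $n$ we proceed by downward induction. In $\cF_{n+1}$, replace each cube $Q$ of generation $j\ge Nn$ by the $B$ cubes of $\widehat Q$, and keep the other cubes. For the replaced cubes $B\omega_n(Q)=\omega_{n+1}(Q)$, so the new family has total $\omega_n$-weight at most $\beta$. Consider all families of cubes of generation at most $J$ such that each cube of the new family lies in some member. Let $\cF_n$ be one with the least total $\omega_n$-weight.

For every $n$, the family $\cF_n$ covers $W$ and has total $\omega_n$-weight at most $\beta$. It thus has at most $\beta M^{j\alpha}$ cubes of generation $j$, and none of generation less than $N$. For $Nn\le J$, minimality implies that
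\begin{equation}\label{eq:nonconc}
\text{a cube of generation $i\le j$ contains at most $M^{(j-i)\alpha}$ members of $\cF_n$ of generation $j$.}
\end{equation}
Indeed, replacing more than that many members by the larger cube would reduce the weight.

\subsection{Definition and support of the operators}
Fix $n$ and put $\delta_n=M^{2-Nn}$. Let $F_c$ be the union of the cubes of $\cF_n$ of generation less than $Nn$, and let $\cC_c$ be the coarse cutoff for $F_c$ and $\delta_n$. For $Nn\le j\le J$, let $\cC_j=\chi_j+\cG_j$ be the fine cutoff for the union $F_j$ of the cubes of generation $j$, and let $A_j=[F_j]_{C_2M^{1-j}}$. Lemma \ref{lem:fine} applies because of \eqref{eq:nonconc} and $\alpha<d-2$. The cutoff for an empty set is taken to be the identity. In particular, $\cC_c=\Id$ for $n=0,1$. Define
\[
\cT_n=\cC_J\cdots\cC_{Nn+1}\,\cC_{Nn}\,\cC_c,\qquad X_n=[F_c]_{3\delta_n}\cup\bigcup_jA_j.
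\]

If $\Phi$ vanishes on $X_n$, every factor fixes $\Phi$. Next, by Lemma \ref{lem:fine}(2), the factors applied after $\cC_j$ enlarge supports by at most $2C_1M^{-j}$. All fine factors together enlarge them by at most $2C_1M^{1-Nn}\le\delta_n$. So every field $\cT_n\Phi$ vanishes at distance less than $\delta_n$ from $F_c$, and at distance less than $M^{-j}$ from $F_j$.

Now consider the part of $X_{n+1}$ that comes from a cube $Q\in\cF_{n+1}$ of generation $j$. If $j<Nn$, it is $[Q]_{3\delta_{n+1}}$, where $Q\subset F_c$ and $3\delta_{n+1}<\delta_n$. If $j\ge Nn$, it lies in $\widehat Q\subset\bigcup\cF_n$. For $Nn\le j<N(n+1)$ this uses $3\delta_{n+1}\le3M^{1-j}$. This proves property (1).

\subsection{Estimates}
The count of cubes gives $|A_j|\lesssim\beta M^{-j(d-\alpha)}$. By \eqref{eq:alpha}, \eqref{eq:rs} and $M^\gamma\ge2C_0$, there is $c>0$ such that
\begin{equation}\label{eq:sum}
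\sum_jC_0^j\Big(|A_j|^\gamma+M^j|A_j|^{\frac1s-\gamma}\Big)\lesssim\beta^c.
\end{equation}
We also need the Hardy-type inequality
\begin{equation}\label{eq:hardy}
M^j\|f\|_{L^2(A_j)}\lesssim\|f\|_{H^1}.
\end{equation}
To see it, note that \eqref{eq:nonconc} gives $|A_j\cap B_t(x)|\lesssim M^{-jd}(tM^j)^\alpha$ for $t\ge M^{-j}$. Since $\alpha<d-2$, it follows that $\sup_x\int_{A_j}|x-y|^{2-d}\,dy\lesssim M^{-2j}$. By Schur's test, the operator $1_{A_j}(1-\Delta)^{-1}1_{A_j}$ has norm $\lesssim M^{-2j}$ on $L^2$, which is equivalent to \eqref{eq:hardy}.

We first prove (2), (3) and (4) for the product $\cT=\cC_J\cdots\cC_{Nn}$ of the fine factors, with $C\beta^c$ in place of $L_n$. Write
\[
\Phi_j=\cC_j\cdots\cC_{Nn}\Phi,\qquad v^{(j)}=(\cC_J\cdots\cC_{j+1})^\dagger v,
\]
where empty products are the identity.

\medskip\noindent
\textbf{Property (2).}
By Lemma \ref{lem:fine}(2), both $|\Phi_j|$ and $|\cG_j\Phi_{j-1}|$ are bounded pointwise by the convolution of $|\Phi|$ with a positive measure of mass at most $C_0^j$. Since $0\le\chi_j\le1$, we also have $|\cT\Phi|\le|\Phi|+\sum_j|\cG_j\Phi_{j-1}|$. H\"older's inequality on $A_j$ and \eqref{eq:sum} give
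\[
\|\cT\Phi\|_a\le\|\Phi\|_b\Big(1+\sum_jC_0^j|A_j|^\gamma\Big)\le(1+C\beta^c)\|\Phi\|_b.
\]
The same proof applies to the partial products $\cC_J\cdots\cC_{j+1}$. By duality, \eqref{eq:rs} and H\"older's inequality,
\begin{equation}\label{eq:vj}
\|U^{(j)}\|_{L^s(A_j)}\lesssim|A_j|^{\frac1s-\gamma}\|U\|_\infty,\qquad\|v^{(j)}\|_{L^2(A_j)}\lesssim|A_j|^{\frac1s}\|v\|_r.
\end{equation}

\medskip\noindent
\textbf{Property (3).}
We have $U-\cT^\dagger U=\sum_j(U^{(j)}-\cC_j^\dagger U^{(j)})$. The $j$th term equals $\PP(1-\cC_j^*)U^{(j)}$, so its $L^2$ norm is $\lesssim\|U^{(j)}\|_{L^s(A_j)}$. Outside $X_n$ we have $\chi_j=1$. By \eqref{eq:elem1}, the $L^s$ norm of its gradient there is $\lesssim M^j\|U^{(j)}\|_{L^s(A_j)}$. Now sum, using \eqref{eq:vj} and \eqref{eq:sum}.

\medskip\noindent
\textbf{Property (4).}
The convolution that dominates $|\Phi_{j-1}|$ has $H^1$ norm at most $C_0^j\|\Phi\|_{H^1}$. So \eqref{eq:hardy} gives
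\[
M^j\|\Phi_{j-1}\|_{L^2(A_j)}\lesssim C_0^j\|\Phi\|_{H^1}.
\]
Since $\|\nabla\Phi_j\|_2\le\|\nabla\Phi_{j-1}\|_2+CM^j\|\Phi_{j-1}\|_{L^2(A_j)}$, we also get $\|\nabla\Phi_j\|_2\lesssim C_0^j\|\Phi\|_{H^1}$. Thus the constants that depend on $M$ are not multiplied from one scale to the next. The commutator telescopes:
\[
\mathcal E(\cT;v,\Phi)=\sum_j\mathcal E(\cC_j;v^{(j)},\Phi_{j-1}).
\]
By \eqref{eq:elem2} and \eqref{eq:vj}, the $j$th term is
\[
\lesssim C_0^jM^j|A_j|^{\frac1s}\|v\|_r\big(\|\Phi\|_{H^1}+\|U\|_\infty\|\Phi\|_2\big),
\]
and \eqref{eq:sum} applies once more.

\medskip\noindent
\textbf{The coarse factor.}
For $n=0,1$ we have $\cT_n=\cT$, so $L_0,L_1\le\ep$ if $\beta$ is small. For $n\ge2$, the constant $L$ of Lemma \ref{lem:coarse} is at most $C^n$, with $C$ independent of $\beta$. The norms of $\cC_c$ on $L^a$ and on $H^1$ obey a bound of the same form. This gives (2) for $\cT_n=\cT\cC_c$. For (3) and (4) we write
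\begin{align*}
U-\cT_n^\dagger U&=(U-\cT^\dagger U)+(1-\cC_c^\dagger)\cT^\dagger U,\\
\mathcal E(\cT_n;v,\Phi)&=\mathcal E(\cT;v,\cC_c\Phi)+\mathcal E(\cC_c;\cT^\dagger v,\Phi).
\end{align*}
The first terms on the right have been estimated above. The second terms are bounded by Lemmas \ref{lem:elem} and \ref{lem:coarse}, together with $\|\cT^\dagger U\|_s\lesssim\|U\|_\infty$ and $\|\cT^\dagger v\|_2\lesssim\|v\|_r$. We obtain $L_n\le C_*^n$ with $C_*$ independent of $\ep$. \qed

\appendix
\section{Some technical tools}\label{sec:tools}

\subsection{The Stokes semigroup}
If $H_t$ is the heat kernel of $\TT^d$, the kernel of $e^{t\Delta}\PP$ is $O(t,\cdot)=H_t\Id+\int_t^\infty\nabla^2H_\tau\,d\tau$. The Gaussian bounds for $H_t$ give, for $0<t\le1$,
\begin{equation}\label{eq:oseen}
|\nabla^lO(t,x)|\le C_l(|x|+\sqrt t)^{-d-l},
\end{equation}
where $|x|$ is the distance to $0$ in $\TT^d$. By integration and interpolation, for $\beta\in\{0,\frac12,1,\dots\}$,
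\begin{equation}\label{eq:heat}
\|e^{t\Delta}\PP\D A\|_\infty\lesssim t^{-\frac12}\|A\|_\infty,\qquad\|e^{t\Delta}\PP\D A\|_{C^{\beta+1/2}}\lesssim t^{-\frac34}\|A\|_{C^\beta}.
\end{equation}
We also use the standard frequency-localized estimate and the maximal regularity of the heat equation (see, for instance, \cite{BCD,LR}):
\begin{align}
\|e^{t\Delta}\PP P_Nf\|_a&\lesssim e^{-cN^2t}\|P_Nf\|_a,&&1\le a\le\infty,\label{eq:LP}\\
\|\mathcal Z\D A\|_{L^a_tW^{1,q}}&\lesssim\|A\|_{L^a_tL^q},&&1<a,q<\infty.\label{eq:maxreg}
\end{align}

\subsection{The Bogovskii operator}
Let $\Omega\subset\RR^d$ be a cube of side $3\ell$ and let $\vartheta\in C_c^\infty(\Omega)$ have integral one. The operator of \cite{Bog},
\[
\mathcal Bf(x)=\int_\Omega f(y)(x-y)\int_1^\infty\vartheta\big(y+t(x-y)\big)t^{d-1}\,dt\,dy,
\]
maps $C_c^\infty(\Omega)$ to $C_c^\infty(\Omega;\RR^d)$ and satisfies $\D\mathcal Bf=f-\vartheta\int f$. Directly from the formula, its kernel is bounded by $C_d\ell^d\|\vartheta\|_\infty|x-y|^{1-d}$.

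Costabel and McIntosh \cite{CMc} proved that $\mathcal B$ and its adjoint are pseudodifferential operators of order $-1$. Thus, for $1<a<\infty$ and $l\ge0$, they are bounded as maps $\mathcal B:W^{l,a}_0(\Omega)\to W_0^{l+1,a}(\Omega)$ and $\mathcal B^*:W^{l,a}(\Omega)\to W^{l+1,a}(\Omega)$. If $\vartheta$ is a rescaled translate of a fixed function, scaling gives
\begin{equation}\label{eq:bog}
\|\nabla^{l+1}\mathcal Bf\|_{L^a(\Omega)}\lesssim\|\nabla^lf\|_{L^a(\Omega)},\qquad
\ell^{-1}\|\mathcal B^*v\|_{L^a(\Omega)}+\|\nabla\mathcal B^*v\|_{L^a(\Omega)}\lesssim\|v\|_{L^a(\Omega)}
\end{equation}
for $f\in C_c^\infty(\Omega)$ and $v\in L^a(\Omega;\RR^d)$, with constants independent of $\ell$.

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. 196 (2022).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

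\bibitem{Bog} M. E. Bogovskii, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR 248 (1979).

\bibitem{BCV} T. Buckmaster, M. Colombo and V. Vicol, \emph{Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022).

\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier-Stokes equation}, Ann. of Math. 189 (2019).

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, \emph{The role of the pressure in the partial regularity theory for weak solutions of the Navier-Stokes equations}, Arch. Ration. Mech. Anal. 228 (2018).

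\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations}, arXiv:2511.09556.

\bibitem{CL} A. Cheskidov and X. Luo, \emph{Sharp nonuniqueness for the Navier-Stokes equations}, Invent. Math. 229 (2022).

\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, in Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.

\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{CMc} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010).

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017).

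\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009).

\bibitem{Galdi} G. P. Galdi, \emph{On the energy equality for distributional solutions to Navier-Stokes equations}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, \emph{A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations}, arXiv:2611.06117.

\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang, \emph{Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation}, arXiv:2509.25116.

\bibitem{IO} P. Isett and S.-J. Oh, \emph{On nonperiodic Euler flows with H\"older regularity}, Arch. Ration. Mech. Anal. 221 (2016).

\bibitem{LR} P.-G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

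\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).

\bibitem{LS1} T. M. Leslie and R. Shvydkoy, \emph{Conditions implying energy equality for weak solutions of the Navier-Stokes equations}, SIAM J. Math. Anal. 50 (2018).

\bibitem{LS2} T. M. Leslie and R. Shvydkoy, \emph{The energy measure for the Euler and Navier-Stokes equations}, Arch. Ration. Mech. Anal. 230 (2018).

\bibitem{Serrin} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Ration. Mech. Anal. 9 (1962).

\bibitem{Wolf} J. Wolf, \emph{On the local pressure of the Navier-Stokes equations and related systems}, Adv. Differential Equations 22 (2017).

\end{thebibliography}

\end{document}
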